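# Pachner's theorem for geometric triangulations and its extension to the ideal case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two geometric triangulations of a closed hyperbolic, Euclidean or spherical manifold of any dimension are connected by geometric Pachner moves. In dimension at least four this was known only after passing to iterated derived subdivisions. The theorem extends to real projective manifolds, to polyhedra with a fixed boundary triangulation, and to cusped hyperbolic manifolds. If the two triangulations have the same vertices, then after inserting any sufficiently dense generic set of points one needs only moves that preserve the vertex set.

*2020 Mathematics Subject Classification.* Primary 57Q15; Secondary 52B70, 57K32, 14M25.

**Table of Contents**

§0. Introduction
§1. Basic Ideas
§2. Circuits and Flips
§3. Coherent Subdivisions
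§4. Drilling
§5. Elimination of Degenerate Flips
§6. The Weak Form of the Theorem
§7. The Strong Form of the Theorem
§8. The Ideal Case

## §0. Introduction

The convex hull of $n+2$ points in general position in $n$-space has exactly two triangulations with vertices among these points. A *geometric Pachner move* exchanges one for the other inside a triangulation by straight simplices. The subject of this paper is the following theorem.

**Theorem 0.1 (Geometric Pachner Theorem).** *Let $N$ be a hyperbolic, Euclidean or spherical $n$-manifold, or more generally a real projective $n$-manifold. Let $X\subset N$ be a compact polyhedron, for instance $X=N$ when $N$ is closed. Any two geometric triangulations of $X$ that agree on $\partial X$ are connected by a finite sequence of geometric Pachner moves. The sequence can be chosen to retain every simplex common to the two triangulations.*

Here vertices may be created and deleted in any order, and we call this the **weak** form. In the **strong** form all insertions come first and all deletions last. Write $K\cdot S$ for the result of inserting the points of a finite set $S$ into $K$, one at a time, by $1\to(n+1)$ moves.

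**Theorem 0.2 (Strong Form).** *Suppose that the triangulations $K_1,K_2$ in Theorem 0.1 have the same vertices. For every sufficiently dense generic finite set $S\subset X$, the triangulations $K_1\cdot S$ and $K_2\cdot S$ are connected by geometric Pachner moves that neither create nor delete a vertex.*

Both theorems also hold for non-simplicial and ideal triangulations of complete manifolds of constant curvature and finite volume (Theorem 8.2).

For abstract triangulations of closed PL manifolds, connectivity by bistellar moves is the theorem of [Pachner]; see also [Lickorish]. The intermediate triangulations in that theorem need not be straight. Earlier results in the geometric setting are of three kinds.

(I) One can fix the set of available points. The coherent triangulations of a point set are connected by flips [Gelfand-Kapranov-Zelevinsky]. Arbitrary triangulations need not be [Santos1], even for points in general position [Santos2]. Thus auxiliary vertices cannot be avoided in Theorem 0.1.

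(II) One can allow star subdivisions at simplices of all dimensions, and their inverses. Connectivity is then due to [Morelli] and [Włodarczyk], and was extended to conical complexes in [Abramovich-Matsuki-Rashid]. By [Adiprasito-Pak] there is even a common iterated star subdivision. However, a single star subdivision may change arbitrarily many simplices, whereas there are only $n+1$ types of Pachner moves.

(III) One can insist on Pachner moves. [Izmestiev-Schlenker] treats convex polyhedra of dimension three, with additional stellar moves on the boundary. The closest result to ours is that of [Kalelkar-Phanse]. It shows that geometric triangulations of a compact manifold of constant curvature are related by geometric Pachner moves in dimensions two and three, and in higher dimensions *after sufficiently many derived subdivisions of both*.

To our knowledge, whether the derived subdivisions can be omitted was open for every $n\ge4$, already for the round sphere. Theorem 0.1 answers this question. The main new step is Theorem 5.1, which factors every geometric star subdivision at an interior simplex into Pachner moves inside the star, with no hypothesis on the link. We give no bound on the number of moves.

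## §1. Basic Ideas

A star subdivision of a simplex of positive codimension is an example of a *degenerate flip*: a polytope of positive codimension is retriangulated, and the change is joined with a link. Our task is to replace such a flip by Pachner moves. The method can be seen in the plane.

**Example 1.1.** Take
$$x=(-2,0),\quad a=(-1,0),\quad y=(2,0),\quad v=(0,1),\quad v'=(0,-1).$$
Let $K_+$ consist of the triangles $xyv$ and $xyv'$, and let $K_-$ be its star subdivision at $a$.

In $K_+$, exchange the edge $xy$ for $vv'$. In $K_-$, exchange $ay$ for $vv'$, and then delete $a$ by a $3\to1$ move. In both cases we obtain the triangles $xvv'$ and $yvv'$. The edge $vv'$ has been drilled through the segment $xy$, and the result no longer records how that segment was triangulated.

**Basic Idea 1.2.** *Given two triangulations that differ by a degenerate flip, simplify the link of the flip in both of them simultaneously, using flips of smaller codimension. Once the link is the boundary of a simplex, drill that simplex through the polytope being retriangulated. The two triangulations then coincide.*

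Simplifying a link is also the method of the abstract proof in [Lickorish]. Geometrically there are two obstacles. A move in the link need not lift to a convex configuration in the ambient space, and a convex configuration may still be degenerate. We remove both by first replacing one vertex of the link with a point close to a general interior point of the polytope. This replacement is itself achieved by flips of smaller codimension.

In §2 we fix terminology. In §3 we connect two triangulations by possibly degenerate flips. In §4 we describe drilling, and in §5 we carry out Basic Idea 1.2. The weak form follows in §6, the strong form in §7, and the ideal case in §8.

## §2. Circuits and Flips

We regard $S^m$ as the set of rays in $\mathbb R^{m+1}$, and represent rays by vectors. A *polytope* is the set of rays in a strongly convex polyhedral cone. The polytope generated by a finite set $A$ is denoted by $\langle A\rangle$. It is a *simplex* with vertex set $A$ if $A$ is linearly independent, and we then also call it $A$. A *complex* is a finite collection of simplices, closed under taking faces, any two of which meet in a common, possibly empty, face.

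The join of two complexes is denoted by $*$. In a join, a simplex $U$ stands for the complex of all its faces, and $\partial U$ for the complex of its proper faces. Thus $\partial\{b\}=\{\emptyset\}$. A term containing $\partial\emptyset$ is to be omitted.

**Definition 2.1.** A *circuit* is a minimal linearly dependent set $Z$ of distinct rays whose relation has the form
$$\sum_{z\in Z_+}a_zz=\sum_{z\in Z_-}a_zz,\qquad a_z>0,$$
where $Z=Z_+\sqcup Z_-$ and both parts are nonempty. Put
$$T_\pm(Z)=\{A\subset Z;\ Z_\pm\not\subset A\},\qquad T_0(Z)=T_+(Z)\cap T_-(Z).$$

The complexes $T_+(Z)$ and $T_-(Z)$ are the two triangulations of $\langle Z\rangle$, and $T_0(Z)$ is their common boundary [DeLoera-Rambau-Santos, §2.4]. The maximal simplices of $T_\pm(Z)$ are the $Z-\{z\}$ with $z\in Z_\pm$. Its interior simplices are those containing $Z_\mp$.

**Definition 2.2.** Suppose that the closed star of $Z_-$ in a complex is $T_+(Z)*L$. The *flip* with circuit $Z$ and link $L$ replaces this star by $T_-(Z)*L$.

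The inverse of a flip is a flip. When $Z_+$ is a single point, the flip is the star subdivision of $Z_-$ at that point.

**Definition 2.3.** A *projective $n$-manifold* is a connected manifold $N$ with an atlas of charts in $S^n$ whose transition maps are locally linear. A polytope or simplex *in $N$* is the image of one in $S^n$ under an embedding that is locally linear in the charts. A (geometric) *triangulation* of a compact set $X\subset N$ is a complex of such simplices with union $X$.

The topological boundary $\partial X$ is the support of a subcomplex. Simplices outside that subcomplex are called *interior*.

Manifolds of constant curvature are projective manifolds, modelled on the sphere, an open hemisphere, or the Klein ball. Their simplices are the geodesic ones. As usual, a spherical simplex is required to lie in an open hemisphere.

**Lemma 2.4.** *The closed star of an interior simplex $\tau$ is mapped isomorphically onto a complex in $S^n$ by the continuation of a chart.*

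*Proof.* Take a chart at a point $x$ of the relative interior of $\tau$. On each simplex containing $x$ it extends uniquely to a linear isomorphism onto a simplex of $S^n$. Two such simplices meet in a face $F$ containing $x$, and the extensions agree on $F$.

Suppose that $y$ lies in both images. Then so does the segment from the image of $x$ to $y$. An initial part of this segment lies in the image of $F$, because the chart is injective. Hence $y$ lies in the span of that face, and therefore in the face itself. ∎

Through this identification, Definition 2.2 specifies when two triangulations of $X$ differ by a flip at an interior simplex $Z_-$. All flips in $X$ will be of this kind. The *codimension* of the flip is
$$c=\dim\bigl(\mathbb R^{n+1}/\operatorname{span}Z\bigr)=n+2-|Z|.$$
Since the star is a neighborhood of the relative interior of $Z_-$, the link $L$ projects isomorphically onto a complete simplicial fan $\bar L$ in this quotient.

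A *Pachner move* is a flip of codimension $0$. It creates a vertex if $|Z_+|=1$, deletes one if $|Z_-|=1$, and otherwise preserves the vertex set. It affects only simplices meeting the interior of $\langle Z\rangle$.

**Lemma 2.5.** *Let $K_1,K_2$ be triangulations of $X$ with a common subcomplex $B$. They have a common subdivision containing $B$.*

*Proof.* Let $\tilde\sigma,\tilde\tau$ be lifts of $\sigma\in K_1$ and $\tau\in K_2$ to the universal cover of $N$. The developing map sends each homeomorphically onto a simplex of $S^n$. Over the convex intersection of the two images, the two inverse maps are sections of a local homeomorphism. They therefore agree everywhere or nowhere.

It follows that every component of $\sigma\cap\tau$ is a polytope, and by compactness there are finitely many components. These polytopes form a cell decomposition of $X$ refining both triangulations. The cells contained in $|B|$ are the simplices of $B$. Triangulate the other cells in order of increasing dimension, by coning their boundaries from interior points. ∎

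## §3. Coherent Subdivisions

In this section flips of every codimension are allowed.

**Theorem 3.1.** *Let $K_1,K_2$ be triangulations of $X$ with a common subcomplex $B$ such that $\partial X\subset|B|$. They are connected by flips through triangulations containing $B$.*

The method is known. One obtains a strictly convex function by star subdivisions, and uses it to pass through the circuits in order. See [Morelli], [Abramovich-Matsuki-Rashid, §§3–4] and, for the variation of heights, [Gelfand-Kapranov-Zelevinsky]. We give a proof because our vertices need not be rational and $B$ must be kept fixed.

Realize an abstract finite complex with vertex set $I$ in the sphere of $\mathbb R^I$, with the basis vectors $e_i$ as vertices. A subcomplex is *full* if it contains every simplex all of whose vertices it contains.

**Proposition 3.2.** *Let $K$ be a complex realized in this way, $B$ a full subcomplex, and $K'$ a simplicial subdivision of $K$ containing $B$. Then $K'$ is connected to $K$ by flips through subdivisions of $K$ containing $B$. For each of these flips and each simplex $\tau$ of its link, $\langle Z\cup\tau\rangle$ lies in a simplex of $K$.*

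*Proof.* A *wall* of a subdivision is a simplex of codimension one in a maximal simplex of $K$ that meets the relative interior of the latter.

**Step 1.** *We construct a convex function that bends along every wall of $K'$.*

Let $\delta$ be the sum of the coordinates belonging to vertices outside $B$. Since $B$ is full, the zero set of $\delta$ in $|K|$ is $|B|$.

Let $\rho$ be a wall of $K'$ in a maximal simplex $\sigma$. Choose a linear form $\ell$ vanishing on $\rho$ but not on $\sigma$. Define a linear form $\ell^+$ by $\ell^+(e_i)=\max(\ell(e_i),0)$, and put
$$\varphi=\ell^+-C\delta,\qquad \psi_\rho=\max(0,\ell,\varphi),$$
where $C$ is large. On $|B|$ we have $\varphi\ge\max(0,\ell)$.

A vertex of $\rho$ lying in $|B|$ is some $e_i$ with $\ell(e_i)=0$, so $\varphi$ vanishes there. At every other vertex of $\rho$ we have $\varphi<0$, for large $C$. There is at least one such vertex, since otherwise fullness would make $\rho$ a simplex of $B$, and hence a proper face of $\sigma$.

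Thus $\psi_\rho=\max(0,\ell)$ near the relative interior of $\rho$. The sum $\psi=\sum_\rho\psi_\rho$ is convex, and strictly convex across every wall of $K'$.

**Step 2.** *We make $\psi$ linear on simplices by star subdivisions outside $B$.*

Let $f$ be linear on the simplices of a complex. Star subdivide, at the zero of $f$, an edge at whose ends $f$ has strictly opposite signs. This lowers the number of such edges by one. After finitely many steps, every simplex satisfies $f\ge0$ or $f\le0$.

For each $\rho$, apply this first to $\varphi$ and then to $\ell-\max(0,\varphi)$. The first function is nonnegative on $|B|$ and the second is nonpositive there, so no edge of $B$ is subdivided. We obtain a complex $K''\supset B$ on whose simplices $\psi$ is linear.

Let $h_j$ be the piecewise linear function on the result of the $j$-th star subdivision that is $-1$ at the new vertex and $0$ at the other vertices. It is strictly convex across the walls cut into the old simplices at that step. For $1\gg\epsilon_1\gg\epsilon_2\gg\cdots>0$, the function
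$$h=\psi+\sum_j\epsilon_jh_j$$
is strictly convex across every wall of $K''$. Indeed, for a wall contained in a wall of $K'$ the term $\psi$ dominates. For any other wall, let $j$ be the first step at which it is contained in a wall. Across it, $\psi$ is convex, the $h_i$ with $i<j$ are linear, and $h_j$ is strictly convex.

**Step 3.** *We vary the heights.*

Let $A$ be the vertex set of $K''$. For $\omega\in\mathbb R^A$, take on each simplex $\sigma$ of $K$ the subdivision given by the lower faces of the cone generated by the $(a,\omega(a))$, $a\in A\cap\sigma$. Record each cell by the set of those $a$ whose lifts lie in the corresponding lower face. These subdivisions agree on common faces. They define a polytopal subdivision $K_\omega$ of $K$, which contains $B$.

For $\omega$ near $h|_A$ we have $K_\omega=K''$. For $\omega$ near the function equal to $0$ on the vertices of $K$ and $1$ on the rest of $A$, we have $K_\omega=K$.

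Each circuit $Z\subset A$ defines a hyperplane
$$\sum_{Z_+}a_z\omega(z)=\sum_{Z_-}a_z\omega(z),$$
and distinct circuits define distinct hyperplanes. If a cell of $K_\omega$ contains $Z$, then $\omega$ lies on this hyperplane. Off the hyperplanes, $K_\omega$ is therefore simplicial and locally constant. Join the two open sets above by a segment that crosses the hyperplanes one at a time.

Consider a crossing point $\omega$, belonging to $Z$. Each cell of $K_\omega$ is either linearly independent or of the form $Z\sqcup\tau$, with $\tau$ independent modulo $\operatorname{span}Z$. A small change of heights refines each cell by the lower faces for the new heights [DeLoera-Rambau-Santos, §2.3]. Independent cells are unchanged. The cell $Z\sqcup\tau$ becomes $T_+(Z)*\tau$ on one side and $T_-(Z)*\tau$ on the other.

If no cell contains $Z$, nothing changes. Otherwise these $\tau$ form a complex $L$, and $Z$ is itself a cell. A cell containing $Z_-$ meets the relative interior of $\langle Z\rangle$, and so contains $Z$. Thus $T_+(Z)*L$ is the entire closed star of $Z_-$, and the crossing is a flip of the required kind. ∎

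*Proof of Theorem 3.1.* In each $K_i$, star subdivide all simplices of positive dimension outside $B$, in order of decreasing dimension. We may then assume that $B$ is full in both triangulations. Let $K'$ be the common subdivision given by Lemma 2.5.

Normalize the transition matrices of $N$ to have determinant $\pm1$. A vector representing a point in one chart then determines one in every chart at that point. Choose such a vector at each vertex of $K_i$. These choices identify $X$ with the standard realization of $K_i$, linearly on each simplex and compatibly on faces.

Apply Proposition 3.2 for $i=1,2$. Its flips never remove a simplex of $B$, so they take place at interior simplices. By its last assertion they are flips in $N$. ∎

**Corollary 3.3.** *Every complete simplicial fan in $\mathbb R^c$, $c\ge1$, is connected by flips to a complete fan with $c+1$ rays.*

*Proof.* For $c=1$ there is only one complete simplicial fan. For $c\ge2$, take $X=N=S^{c-1}$. ∎

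## §4. Drilling

Fix a circuit $Z\subset\mathbb R^{n+1}$. Call a vector $p$ *general* if it lies in the relative interior of the cone generated by $Z$, and does not lie in the span of any $|Z|-2$ elements of $Z$.

**Lemma 4.1 (Drilling).** *Let $U$ be a possibly empty set of vectors, independent modulo $\operatorname{span}Z$. Let $V$ be a nonempty linearly independent set. Suppose that $\operatorname{span}V\cap\operatorname{span}(Z\cup U)$ is the line spanned by a vector*
$$b=\sum_{v\in V}a_vv=\sum_{u\in U}a_uu+p, \tag{4.1.1}$$
*where all $a_v,a_u$ are positive and $p$ is general. Let $T$ be either $T_+(Z)*U$ or $T_-(Z)*U$.*

*Then $T*\partial V$ can be transformed into $\partial T*V$ by flips whose circuits span $\operatorname{span}(Z\cup U\cup V)$. Every simplex created by these flips contains $V$.*

For $V=\{b\}$ this is the familiar insertion of a point by flips; compare [Edelsbrunner-Shah]. The ordering below is the visibility order of [Edelsbrunner].

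*Proof.* By symmetry take $T=T_+(Z)*U$. It triangulates $Q=\langle Z\cup U\rangle$, and $b$ lies in the relative interior of $Q$. Since $p$ is general, all coordinates of $b$ with respect to any maximal simplex of $T$ are nonzero.

**Step 1.** *We order the maximal simplices of $T$.*

They are the $\sigma_z=(Z-\{z\})\cup U$ with $z\in Z_+$. Let $g_z$ be the linear form on $\operatorname{span}Q$ that is $1$ on $Z_+-\{z\}$ and $0$ on $Z_-\cup U$. The relation of $Z$ gives $g_z(z)\le0$. For $z'\ne z$, the form $g_{z'}-g_z$ therefore vanishes on the common facet of $\sigma_z$ and $\sigma_{z'}$, and is positive on the side of $\sigma_{z'}$.

List the simplices as $\sigma_1,\dots,\sigma_m$ in order of decreasing $g_z(b)$. Of two adjacent simplices, the earlier one lies on the same side of their common facet as $b$. Write $b=\sum_{x\in\sigma_i}\lambda_xx$. Since $b$ is interior to the convex polytope $Q$, we obtain:

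(4.1.2) *$\lambda_x<0$ if and only if the facet $\sigma_i-\{x\}$ belongs to an earlier simplex.*

**Step 2.** *We perform one flip for each $\sigma_i$.*

Let $D_i$ be the collection generated by the following simplices:

- $\sigma_j\cup(V-\{v\})$, for $j>i$ and $v\in V$;
- $F\cup V$, where $F$ is a facet of exactly one of $\sigma_1,\dots,\sigma_i$.

Then $D_0=T*\partial V$ and $D_m=\partial T*V$.

Up to scale, the only relation on $Y=\sigma_i\cup V$ is $\sum a_vv=\sum\lambda_xx$. All its coefficients are nonzero, and some $\lambda_x$ is positive because the cone of $Q$ is strongly convex. Hence $Y$ is a circuit, with
$$Y_+=V\cup\{x;\ \lambda_x<0\},\qquad Y_-=\{x;\ \lambda_x>0\}.$$

The maximal simplices of $T_+(Y)$ are the $\sigma_i\cup(V-\{v\})$ and the $(\sigma_i-\{x\})\cup V$ with $\lambda_x<0$. By (4.1.2) they all belong to $D_{i-1}$. Since $Y$ spans $\operatorname{span}(Z\cup U\cup V)$, they form the entire closed star of $Y_-$ in $D_{i-1}$.

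The flip replaces them by the $(\sigma_i-\{x\})\cup V$ with $\lambda_x>0$. Again by (4.1.2), the result is $D_i$. Every simplex created contains $Y_+$, and therefore $V$. ∎

**Remark 4.2.** Suppose that a complex in $S^n$ contains $T*\partial V*\Lambda$, where $\Lambda$ projects isomorphically onto a complete fan in $\mathbb R^{n+1}/\operatorname{span}(Z\cup U\cup V)$. Then the same flips can be performed there with link $\Lambda$. Indeed, $T_+(Y)*\Lambda$ covers a neighborhood of the relative interior of $Y_-$, so it is the entire closed star. The codimension of each flip is the dimension of the quotient just written.

## §5. Elimination of Degenerate Flips

**Theorem 5.1.** *Let $Z\subset\mathbb R^{n+1}$ be a circuit. Let $L$ be a complex that projects isomorphically onto a complete simplicial fan in $\mathbb R^{n+1}/\operatorname{span}Z$. Let $R\subset S^n$ be the common support of $T_+(Z)*L$ and $T_-(Z)*L$.*

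*These two triangulations of $R$ are connected by Pachner moves in $R$. The sequence can be chosen so that:*

(5.1.1) *every simplex occurring in it whose vertices all lie on $\partial R$ belongs to $T_+(Z)*L$ or to $T_-(Z)*L$.*

*Proof.* Write $T_\pm,T_0$ for $T_\pm(Z),T_0(Z)$. Addition identifies $\mathbb R^{n+1}$ homeomorphically with the product of $\operatorname{span}Z$ and the cone over $L$. In particular, $\partial R$ is the support of $T_0*L$.

We use induction on the codimension $c$. For $c=0$ the flip is a Pachner move, so let $c\ge1$.

We modify a pair of triangulations $K_+,K_-$ of $R$, beginning with the given pair, and maintain the following property:

$(\star)$ *There is a complex $L$, projecting isomorphically onto a complete fan $\bar L$ modulo $\operatorname{span}Z$, such that $K_\pm$ contains $T_\pm*L$. All other $n$-simplices of $K_+$ and $K_-$ are the same.*

The complex $L$ will change, while $Z$ stays fixed.

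**Step 1.** *Simultaneous drilling.*

Suppose that $U$ is a nonempty simplex of $L$ whose closed star in $L$ is $U*\partial V*\Lambda$. Suppose also that $U,V,\Lambda$ satisfy the hypotheses of Lemma 4.1 and Remark 4.2. Drilling in $K_\pm$ replaces
$$T_\pm*U*\partial V*\Lambda$$
by
$$\partial(T_\pm*U)*V*\Lambda=(T_\pm*\partial U*V*\Lambda)\ \cup\ (T_0*U*V*\Lambda). \tag{5.1.2}$$
The second term does not depend on the sign. The first term has the effect of replacing $U*\partial V*\Lambda$ by $\partial U*V*\Lambda$ in $L$. In the applications below the new $L$ again projects isomorphically onto a complete fan, so $(\star)$ persists. Since $U$ is nonempty, every flip used has codimension less than $c$.

**Step 2.** *Pushing a vertex of the link.*

Let $u$ be a vertex of $L$, and let $p$ be general. Apply Step 1 with
$$U=\{u\},\qquad V=\{u+p\},\qquad \Lambda=\operatorname{link}_L(u).$$
This replaces $u$ by $u+p$ in $L$, and leaves $\bar L$ unchanged. The new vertex lies in the interior of $R$. The old one remains a vertex of $K_\pm$.

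We shall use this as follows. Given $q\in\operatorname{span}Z$ and $a>0$, we can choose a general $p$ for which $q+ap$ is also general. It suffices to take $p$ far enough inside the cone of $Z$ and outside finitely many affine hyperplanes.

**Step 3.** *Lifting a flip of $\bar L$.*

Consider a flip replacing $\bar U*\partial\bar V*\bar\Lambda$ by $\partial\bar U*\bar V*\bar\Lambda$, with relation
$$\sum a_v\bar v=\sum a_u\bar u,\qquad a_v,a_u>0.$$
Let $U$ and $\Lambda$ be the lifts to $L$. The complex $\Lambda$ satisfies the completeness condition of Remark 4.2, because $\bar\Lambda$ is the link of a flip in a complete fan.

*Case $|\bar V|=1$.* The flip is a star subdivision. Choose a general $p$, put $V=\{\sum a_uu+p\}$, and apply Step 1.

*Case $|\bar V|\ge2$.* The elements of $\bar V$ are vertices of $\bar L$. Let $V$ be the set of their lifts. The vector
$$q=\sum a_vv-\sum a_uu$$
lies in $\operatorname{span}Z$. By Step 2, after pushing one vertex of $V$ we may assume that $q$ is general. This gives (4.1.1).

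The set $V$ is independent, because $\bar V$ is a proper subset of a circuit. Since the relation on $\bar U\cup\bar V$ is unique up to scale, $\operatorname{span}V\cap\operatorname{span}(Z\cup U)$ is the line through $\sum a_vv$. Step 1 therefore applies.

In both cases $\bar L$ changes by the prescribed flip.

**Step 4.** *The last drilling.*

By Corollary 3.3 and Step 3, we may assume that $L=\partial V$, where $|V|=c+1$. The only relation on $\bar V$ is then $\sum a_v\bar v=0$, with all $a_v>0$.

Push one vertex so that $b=\sum a_vv\in\operatorname{span}Z$ becomes general. As $b\ne0$, the set $V$ is independent, and its span meets $\operatorname{span}Z$ in $\mathbb Rb$. Lemma 4.1 with $U=\emptyset$ transforms $T_\pm*\partial V$ into $T_0*V$ by Pachner moves. By $(\star)$, the two triangulations of $R$ are now equal.

**Step 5.** *Conclusion of the induction.*

We have led the two given triangulations to a common one by flips of codimension less than $c$. By induction, replace each flip by Pachner moves within the support $R'\subset R$ of its star.

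It remains to check (5.1.1). In each drilling, $V$ has a vertex in the interior of $R$, namely the vertex being inserted or the one just pushed. Every simplex created by a drilling flip contains that vertex. Thus (5.1.1) holds for the triangulations between consecutive drilling flips.

Now take a simplex occurring while one of these flips is being factored in $R'$. If all its vertices lie on $\partial R$, they lie on $\partial R'$. By induction it occurs immediately before or after that flip, and the previous paragraph applies. ∎

## §6. The Weak Form of the Theorem

*Proof of Theorem 0.1.* Let $B$ be the complex of all simplices common to the two triangulations. By Theorem 3.1 it suffices to treat a single flip $K_+\to K_-$ in $X$ that retains $B$.

Identify its star with a region $R\subset S^n$ by Lemma 2.4, and apply Theorem 5.1. The resulting Pachner moves do not alter $\partial R$. They therefore extend to $X$ by leaving the other simplices unchanged, and they retain $B$.

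We must check that the intermediate decompositions of $X$ are simplicial complexes. It is enough to show that distinct simplices have distinct vertex sets. This is clear for two simplices in $R$, and for two simplices of $K_+\cap K_-$.

Suppose that a simplex $\rho\subset R$ has the same vertices as a simplex $\eta\in K_+\cap K_-$. These vertices lie on $\partial R$. By (5.1.1), $\rho$ belongs to $K_+$ or to $K_-$. Since $\eta$ belongs to both, $\rho=\eta$. ∎

## §7. The Strong Form of the Theorem

In a sequence of Pachner moves, call a vertex *temporary* if it is created and later deleted. Each creation is counted separately.

**Lemma 7.1.** *After a sufficiently small displacement of its temporary vertices, a sequence of Pachner moves remains a sequence of Pachner moves with the same two ends.*

*Proof.* Being a circuit with a given sign pattern is an open condition on $n+2$ vectors in $\mathbb R^{n+1}$. Proceed along the finite sequence. At each step the displaced circuit has its original signs. The move can therefore be performed, and gives a triangulation with the original combinatorics and with simplices close to the original ones. At the end no vertex is displaced, so the simplices are the original ones. ∎

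Let $W$ be the common vertex set of $K_1$ and $K_2$.

**Definition 7.2.** A finite set $S\subset X-W$ is *generic* if, whenever a point $s\in S$ and at most $n$ other points of $W\cup S$ lie in a polytope of $N$, the point $s$ is not in their span in that polytope.

Almost every tuple of points is generic. Indeed, once the other points are fixed, lifting to the universal cover shows that $s$ need only avoid a countable union of null sets.

Fix a generic $S$, and consider triangulations whose vertex sets lie between $W$ and $W\cup S$. An unused point $p\in S$ lies in the interior of an $n$-simplex of such a triangulation $K$, so $K\cdot p$ is defined. Write $K\approx K'$ if $K$ and $K'$ are connected by Pachner moves preserving the vertex set.

**Lemma 7.3.** *If $K\approx K'$ and $p\in S$ is unused, then $K\cdot p\approx K'\cdot p$.*

*Proof.* We may assume that $K$ and $K'$ differ by one move, with circuit $Z$ and $|Z_\pm|\ge2$. If $p\notin\langle Z\rangle$, the same move relates $K\cdot p$ and $K'\cdot p$.

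Otherwise $p$ is general for $Z$. Lemma 4.1, with $U=\emptyset$ and $V=\{p\}$, transforms both $T_+(Z)$ and $T_-(Z)$ into $T_0(Z)*\{p\}$. By (4.1.2), the first move in each sequence is the insertion of $p$. The later moves create no vertex. They delete none either, since $p$ survives and all points of $Z$ lie on the boundary of $\langle Z\rangle$. Every new simplex contains $p$, so the intermediate decompositions of $X$ are simplicial. ∎

**Lemma 7.4.** *If $p,q\in S$ are distinct and unused, then $(K\cdot p)\cdot q\approx(K\cdot q)\cdot p$.*

*Proof.* The two sides are equal unless $p$ and $q$ lie in the same simplex $\sigma=\{x_0,\dots,x_n\}$. In that case rescale and reorder its vertices so that
$$p=\sum x_i,\qquad q=\sum r_ix_i,\qquad 0<r_0<\dots<r_n.$$
The $r_i$ are distinct by genericity.

Put $\sigma_i=\sigma-\{x_i\}$ and $\sigma_{ij}=\sigma-\{x_i,x_j\}$. For $0\le k\le n-1$, let $E_k$ be generated by
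$$\{q\}\cup\sigma_i,\qquad \{p\}\cup\sigma_j,\qquad \{p,q\}\cup\sigma_{ij}\qquad(i\le k<j).$$
Then $E_0=(\sigma\cdot p)\cdot q$ and $E_{n-1}=(\sigma\cdot q)\cdot p$. For $1\le k\le n-1$, the circuit with relation
$$q+\sum_{i<k}(r_k-r_i)x_i=r_kp+\sum_{j>k}(r_j-r_k)x_j$$
gives a Pachner move from $E_{k-1}$ to $E_k$. Each side of the relation has at least two terms, so the move preserves the vertex set. Every new simplex contains $p$ or $q$, so the decompositions of $X$ are again simplicial. ∎

*Proof of Theorem 0.2.* By Theorem 0.1 there is a sequence of Pachner moves from $K_1$ to $K_2$ that retains $W$. By Lemma 7.1 there are pairwise disjoint nonempty open sets $O_1,\dots,O_r\subset X$ such that the $j$-th temporary vertex may be placed anywhere in $O_j$.

Fix a metric on $X$. For some $\epsilon>0$, every $\epsilon$-dense set meets all the $O_j$. If $S$ is generic and $\epsilon$-dense, we therefore have a sequence of Pachner moves
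$$K_1=J_0,\ J_1,\ \dots,\ J_m=K_2$$
in which every vertex set lies between $W$ and $W\cup S$.

Let $J_i^S$ be obtained from $J_i$ by inserting all unused points of $S$. By Lemmas 7.3 and 7.4, its $\approx$-class does not depend on the order of insertion.

If $J_{i-1}\to J_i$ creates or deletes a vertex, this independence gives $J_{i-1}^S\approx J_i^S$. For any other move, repeated use of Lemma 7.3 gives the same conclusion. Hence $K_1\cdot S\approx K_2\cdot S$. ∎

**Corollary 7.5.** *Let $W\subset\mathbb R^n$ be a finite set in general position with at least $n+1$ points. Let $S\subset\operatorname{conv}W$ be generic and sufficiently dense. As $K$ ranges over all triangulations of $\operatorname{conv}W$ with vertex set $W$, the triangulations $K\cdot S$ lie in a single $\approx$-class.*

*Proof.* There are finitely many such $K$, and they all agree on the boundary. ∎

## §8. The Ideal Case

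Triangulations used in hyperbolic geometry often have ideal vertices, or faces of a single simplex glued to each other. We describe them in the universal cover.

Let $M=\Gamma\backslash\mathbb X$ be a complete connected manifold of constant curvature and finite volume. Here $\mathbb X\subset S^n$ is the sphere, an open hemisphere, or the Klein ball, and $\Gamma$ acts by matrices of determinant $\pm1$. Let $\mathbb X^*$ be the union of $\mathbb X$ and the parabolic fixed points, if there are any.

**Definition 8.1.** A *generalized triangulation* of $M$ is a $\Gamma$-invariant, possibly infinite, complex in $S^n$ with support $\mathbb X^*$. It is required to be locally finite in $\mathbb X$ and to have finitely many orbits of simplices. A *Pachner move* is performed simultaneously on all translates of a circuit, whose polytopes must have disjoint interiors.

A finite set $S\subset M$ is *generic* if no lift of a point $s\in S$ lies in the span of at most $n$ vertices or lifts of other points of $S$.

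**Theorem 8.2.** *Any two generalized triangulations $K_1,K_2$ of $M$ are connected by geometric Pachner moves. If they have the same vertices, then there are nonempty open sets $O_1,\dots,O_r\subset M$ such that $K_1\cdot S\approx K_2\cdot S$ for every generic finite set $S$ meeting all of them.*

In particular, any two geometric ideal triangulations of a cusped hyperbolic manifold are connected by geometric Pachner moves once finite vertices are allowed.

*Proof.* Choose vectors representing the vertices $\Gamma$-equivariantly. This is possible at a parabolic point, because its stabilizer preserves horospheres and so fixes a null vector. The stabilizer of a simplex of positive dimension fixes the sum of its vertices, which is a point of $\mathbb X$. That stabilizer is therefore trivial.

**Step 1.** *Barycentric subdivision is a sequence of Pachner moves.*

Star subdivide the original simplices in order of decreasing dimension. When we reach dimension $k\ge1$, each current $n$-simplex contains at most one original $k$-simplex. The stars of the original $k$-simplices are thus finite complexes with disjoint interiors, and $\Gamma$ permutes them freely. Apply Theorem 5.1 to one star in each orbit, and translate the moves.

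After two barycentric subdivisions the quotient by $\Gamma$ is a simplicial complex [Bredon, III.1]. We may therefore assume that $\Gamma\backslash K_1$ and $\Gamma\backslash K_2$ are finite simplicial complexes.

**Step 2.** *There is an invariant common subdivision with finitely many orbits.*

Choose an invariant family of disjoint horoballs at the parabolic points. Shrink it until each horoball meets only those simplices of $K_1$ and $K_2$ that have its center as a vertex. This is possible because there are finitely many orbits of simplices, and each simplex becomes compact in $\mathbb X$ when open horoballs at its ideal vertices are removed.

With the center of a horoball placed at infinity, the simplices meet it in vertical prisms. Hence two simplices that meet in $\mathbb X$ also meet outside the open horoballs. By compactness and local finiteness, each simplex of $K_1$ meets only finitely many simplices of $K_2$ in $\mathbb X$.

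The intersections thus form an invariant polytopal complex with finitely many orbits. Triangulate it by coning from equivariantly chosen interior points.

**Step 3.** *We factor the flips.*

The chosen vectors identify $\Gamma\backslash K_i$ with its standard realization. Apply Proposition 3.2, with $B$ empty, to the subdivision from Step 2. All intermediate complexes subdivide $\Gamma\backslash K_i$, so no flip removes a cusp.

The relative interior of each simplex $Z_-$ therefore lies in $M$, and its star lifts isomorphically to a star in $S^n$. The translates of this star have disjoint interiors, since an $n$-simplex cannot contain two lifts of the same simplex of a simplicial quotient. Apply Theorem 5.1 in this star and translate the moves. This proves the first assertion.

If the original triangulations have the same vertices, none of these is deleted in the construction. The arguments of §7 now apply equivariantly. In Lemma 7.1 one displaces whole orbits of temporary vertices. Lemmas 7.3 and 7.4 take place in a polytope whose translates have disjoint interiors, so it contains at most one lift of each point being inserted. The proof of Theorem 0.2 then gives the second assertion. ∎
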